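\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hP}{\widehat P}
\newcommand{\hE}{\widehat E}
\newcommand{\hS}{\widehat S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\begin{frontmatter}

\title{Exact Survival Asymptotics for Branching Brownian Motion among Radially Decaying Poissonian Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a supercritical branching Brownian motion in $\R^d$, conditioned on non-extinction, among hard Poissonian traps whose intensity is $l|x|^{1-d}$ up to an integrable error. \"Oz, \c{C}a\u{g}lar and Engl\"ander found the exponential decay rate of the annealed probability that no trap is hit by time $t$. We determine this probability up to a factor tending to one, for every $d\geq1$ and every $l>0$, including the critical intensity. The formulas hold if and only if the offspring distribution has a finite $L\log^2L$ moment. We also find the optimal survival strategy at the critical intensity. In the plane, and only there, it changes at a critical value of the trap radius.
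\end{abstract}

\begin{keyword}
Branching Brownian motion \sep Poissonian traps \sep Branching Brownian sausage \sep Precise large deviations \sep Fisher--KPP equation
\MSC[2020] 60J80 \sep 60K37 \sep 60F10
\end{keyword}

\end{frontmatter}

\section{Introduction}

The probability that a branching Brownian motion (BBM) avoids a Poissonian field of hard traps for a long time has been investigated in \cite{E2000,EH,OCE,OE}. When the intensity of the field decays radially, this probability is known on the exponential scale. Our purpose is to find an asymptotic equivalent for it.

Let $Z$ be a BBM in $\R^d$, started from one particle at the origin, with branching rate $\beta>0$ and offspring distribution $(p_j)_{j\ge0}$. As usual we take $p_1=0$. Let $f$ be the offspring generating function and assume that $m=f'(1)-1\in(0,\infty)$. Write $P$ for the law of $Z$, $\mathcal E$ for the event of extinction, $q=P(\mathcal E)$ and $P^*=P(\,\cdot\mid\mathcal E^c)$. Put
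\[
v=\sqrt{2\beta m},\qquad \lambda=\beta(1-f'(q)).
\]
Thus $v$ is the speed of $Z$, and $\lambda$ is the branching rate of its \emph{skeleton}, which consists of the particles with an infinite line of descent. The other particles are called \emph{doomed}.

The traps are closed balls of radius $a>0$ around the points of an independent Poisson random measure with mean measure $\nu$. Let $T$ be the first time a particle hits a trap, let $\cR(t)$ be the range of $Z$ up to time $t$, and let the \emph{branching Brownian sausage} $S_t$ be the closed $a$-neighborhood of $\cR(t)$. With $\mathbb E$ denoting expectation over the traps, we study
\[
\cP(t)=(\mathbb E\times P)(T>t\mid\mathcal E^c)=E^*e^{-\nu(S_t)}.
\]

Fix $l>0$ and a unit vector $\mathbf e$. For $r,b,\eta,c\geq0$ define
\begin{equation}\label{G}
g(r,b)=\int_{B(0,r)}\frac{\dd x}{|x+b\mathbf e|^{d-1}},\qquad
G(\eta,c)=\lambda\eta+\frac{c^2}{2\eta}+l\,g\big(v(1-\eta)_+,c\big),\qquad I=\min G,
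\end{equation}
where $0/0=0$. \"Oz, \c{C}a\u{g}lar and Engl\"ander \cite[Theorem 1]{OCE} proved that if $\nu$ has a continuous density that is asymptotic to $l|x|^{1-d}$, then
\begin{equation}\label{old}
\cP(t)=e^{-It+o(t)}.
\end{equation}
(They minimize over $\eta\le1$ and $c\le\sqrt{2\beta}$, which gives the same value because $G(1,0)=\lambda\le\beta$.) The dyadic case is due to Engl\"ander and den Hollander \cite{EH}. There is a critical intensity $l_{cr}$, and the minimizers of $G$ correspond to the following behavior.
\begin{itemize}
\item[--] For $l<l_{cr}$, the system branches freely inside a clearing centered at the origin. We call this the \emph{centered} strategy.
\item[--] For $l>l_{cr}$ and $d\geq2$, one skeleton particle travels a distance $c^*t$ in time $\eta^*t$, and the system then fills a clearing around the point reached. We call this the \emph{ballistic} strategy.
\item[--] For $l>l_{cr}$ and $d=1$, the skeleton does not branch until time $t-o(t)$.
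\end{itemize}
Results of this kind were proved in \cite{EH}, and were sharpened and extended to general offspring distributions by \"Oz and Engl\"ander \cite{OE}. At $l=l_{cr}$ the function $G$ has more than one minimizer, so estimates on the exponential scale cannot decide what the system does.

In Theorem~\ref{thm1} we replace \eqref{old} by an asymptotic equivalent in every regime, under a necessary and sufficient moment condition. In Theorem~\ref{thm2} we deduce the survival strategy, including the one at $l=l_{cr}$.

The closest results of this precision concern the lower deviations of the maximum of one-dimensional dyadic BBM. They were studied by Derrida and Shi \cite{DS} and found exactly by Chen, He and Mallein \cite{CHM}. From these works we take the idea of cutting the process at its first branching time and applying Laplace's method. Our problem involves all directions at once, so it requires a limit theorem for the $\nu$-measure of the sausage, together with uniform integrability of its exponential. We obtain the latter by waiting until there are $N$ skeleton particles and bounding the measure of the union of their sausages from below by the average of the measures. For large $N$, this reduces the question to an estimate on the probability of missing a single point.

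We also need the position of the front of the sausage. The logarithmic delay of Fisher--KPP fronts goes back to Bramson \cite{B} for $d=1$ and to G\"artner \cite{Ga} for $d\ge2$. See \cite{RRR} for convergence to a wave in $\R^d$, \cite{BCMZ,BZ} for first passage times to a distant ball, and \cite{YR,BH} for the role of the $L\log^2L$ condition in one dimension. We prove the version that we need, using the matching argument of Nolen, Roquejoffre and Ryzhik \cite{NRR}.

Section 2 contains the statements and Section 3 the preparatory lemmas. Section 4 treats the front of the sausage. The two theorems are proved for $d\geq2$ in Section 5 and for $d=1$ in Section 6.

\section{Main Results}

Let $\nu_0(\mathrm dx)=l|x|^{1-d}\dd x$. We assume throughout that $\nu$ has a density and that
\begin{equation}\label{A}
\int_{\R^d}\Big|\frac{\mathrm d\nu}{\mathrm dx}-\frac{l}{|x|^{d-1}}\Big|\dd x<\infty .
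\end{equation}
Thus $\omega=\nu-\nu_0$ is a finite signed measure. The moment condition, which is \emph{not} a standing assumption, is
\begin{equation}\label{L}
\sum_{j\geq2}p_j\,j\log^2j<\infty. \tag{L}
\end{equation}

Let $s_d$ be the surface area of the unit sphere, with $s_1=2$. The critical intensity $l_{cr}$ of \cite{OCE} is the positive root of
\[
l s_dv+\tfrac12l^2M^2=\lambda,\qquad\text{where}\quad M=\max_{R\geq0}\,[s_dR-g(R,1)].
\]
For $d=1$ we have $M=0$, $l_{cr}=\lambda/(2v)$ and $I=\min(2lv,\lambda)$. For $d\geq2$ and $l\geq l_{cr}$, the function $G$ has exactly one minimizer $(\eta^*,c^*)$ with $c^*>0$ (Lemma~\ref{min}), and we put $w=c^*/\eta^*$.

Let $\sigma$ be the first time there are at least two skeleton particles. Before $\sigma$, the only skeleton particle, called the \emph{spine}, follows a Brownian path $X$ and leaves doomed trees along the way (none if $p_0=0$). Let this mechanism run forever. Denote by $\Sigma_s$ the closed $a$-neighborhood of the union of $X[0,s]$ and the entire ranges of the doomed trees created before time $s$. Let $P^\theta$ be the law under which $X$ is given the drift $w\theta$, where $\theta$ is a unit vector; the doomed particles get no drift. Set
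\begin{equation}\label{exponents}
\zeta=\frac{(d+2)I}{2v^2},\qquad
\chi=\lim_{n\to\infty}\frac{E^\theta|\Sigma_n|}{n},\qquad
\kappa=\begin{cases}l\chi/w,&d=2,\\0,&d\geq3,\end{cases}
\end{equation}
where $|\Sigma_n|$ is the volume. When $p_0=0$, $\chi$ is the growth rate of the Wiener sausage with drift, which is computed explicitly in \cite{HM}.

\begin{theorem}[Exact asymptotics]\label{thm1}
Define
\[
\mathcal N(t)=\begin{cases}
t^{\zeta}e^{-It},& d\geq1,\ l<l_{cr},\\[2pt]
t^{\zeta+(d/2-\kappa)_+}e^{-It},& d\geq2,\ l=l_{cr},\\[2pt]
t^{\zeta+d/2-\kappa}e^{-It},& d\geq2,\ l>l_{cr},\\[2pt]
t^{\zeta+1}e^{-It},& d=1,\ l=l_{cr},\\[2pt]
t^{\zeta/3+1/6}\exp\big[-It-\tfrac32\big(\pi^2(l-l_{cr})^2\,t\big)^{1/3}\big],& d=1,\ l>l_{cr}.
\end{cases}
\]
If \eqref{L} holds, then $\cP(t)/\mathcal N(t)$ converges to a constant in $(0,\infty)$ as $t\to\infty$. If \eqref{L} fails, then $\cP(t)/\mathcal N(t)\to\infty$.
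\end{theorem}

The factor $t^\zeta$ comes from the logarithmic delay of the front, and $t^{d/2}$ from the freedom in choosing the time and place at which the skeleton first branches. The factor $t^{-\kappa}$ is the price of avoiding the traps on the way there. As an example, dyadic branching at rate $1$ on the line gives $l_{cr}=1/\sqrt8$, and $\cP(t)\sim Ct^{7/4}e^{-t}$ at this intensity.

\begin{remark}
Some condition such as \eqref{A} is unavoidable at this precision. For $l<l_{cr}$, the proof shows that the limit is $e^{-\omega(\R^d)}$ times a constant that does not depend on $\omega$. By truncation and monotonicity, a non-negative perturbation of infinite mass therefore sends the limit to $0$ under \eqref{L}, even if its density is $o(|x|^{1-d})$.
\end{remark}

\begin{theorem}[Survival strategy]\label{thm2}
Assume \eqref{L}. Under $(\mathbb E\times P)(\,\cdot\mid T>t,\ \mathcal E^c)$, the following hold as $t\to\infty$.
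\begin{enumerate}
\item If $l<l_{cr}$, then $\sigma$ converges in law to an exponential variable of rate $\lambda-I$.
\item If $d\geq2$ and $l>l_{cr}$, then $t^{-1/2}(\sigma-\eta^*t,\,|X_\sigma|-c^*t)$ converges in law to a non-degenerate centered Gaussian vector.
\item Let $l=l_{cr}$. If $d\geq3$, the conclusion of part 2 holds. If $d=2$, there is a unique radius $a_{cr}\in(0,\infty)$ for which $\chi=M$. The conclusion of part 2 holds for $a<a_{cr}$, and that of part 1 for $a>a_{cr}$. For $a=a_{cr}$, the law of $\sigma/t$ converges to a law on $\{0,\eta^*\}$ that charges both points.
\item If $d=1$ and $l=l_{cr}$, then the law of $\sigma/t$ converges to the law with density $(1+\zeta)(1-x)^\zeta$ on $[0,1]$.
\item If $d=1$ and $l>l_{cr}$, put $L_t=(\pi^2t/(l-l_{cr}))^{1/3}$. Then $|\cR(t)|/L_t\to1$ and $(t-\sigma)/L_t\to1/(2v)$ in probability.
\end{enumerate}
\end{theorem}

\section{Preparations}

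The five lemmas of this section do not use \eqref{L}. After Lemma~\ref{min}, the letters $c$ and $C$ denote positive constants that may change from line to line. The first lemma supplements \cite[Theorem 2]{OCE} with the critical case and with the non-degeneracy needed for Laplace's method.

\begin{lemma}[Minimizers]\label{min}
Let $d\geq2$. Then $I<\lambda$, and the minimizers of $G$ are exactly the following.
\begin{enumerate}
\item For $l\leq l_{cr}$, the point $(0,0)$. In this case $I=ls_dv$.
\item For $l\geq l_{cr}$, one point $(\eta^*,c^*)$ with $c^*>0$. It satisfies $R^*:=v(1-\eta^*)/c^*\in(0,1)$ and $I=\lambda-w^2/2$. The function $\Omega(R)=lg(R,1)+w-IR/v$ has $\Omega(R^*)=\Omega'(R^*)=0<\Omega''(R^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bar g(R)=g(R,1)$, so that $\bar g'(R)=R^{d-1}\int_{\mathbb S^{d-1}}|\mathbf e+R\theta|^{1-d}\dd\theta$. The function $|x|^{1-d}$ is strictly subharmonic away from $0$, so the integral increases from $s_d$ to $\infty$ as $R$ runs through $(0,1)$. Hence $\bar g''>0$ on $(0,1)$, and $\bar g'$ increases there from $0$ to $\infty$. For $R>1$ we have $\bar g'(R)=\int|\mathbf e+\theta/R|^{1-d}\dd\theta>s_d$. Consequently, for $0<J\leq ls_dv$,
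\[
\Psi(J)=\max_{R\geq0}\,[JR/v-l\bar g(R)]
\]
is positive and is attained at a single point, which lies in $(0,1)$. The function $\Psi$ is continuous and increasing, with $\Psi(0+)=0$ and $\Psi(ls_dv)=lM$.

No minimizer has $\eta>1$. For $\eta\le1$ we have $G(\eta,0)=\lambda\eta+ls_dv(1-\eta)\geq J_0:=\min(\lambda,ls_dv)$. The pairs with $0<\eta\leq1$ and $c>0$ correspond bijectively to the pairs $y=c/\eta>0$, $R=v(1-\eta)/c\geq0$, and
\[
G(\eta,c)-J=c\Big[\frac{\lambda-J}{y}+\frac y2+l\bar g(R)-\frac{JR}v\Big].
\]
For $0<J\leq J_0$, the infimum of the bracket is $\sqrt{2(\lambda-J)}-\Psi(J)$. This is strictly decreasing in $J$ and positive near $0$. At $J_0$ it is positive, zero or negative according as $l<l_{cr}$, $l=l_{cr}$ or $l>l_{cr}$. In the first case $I=J_0=ls_dv<\lambda$. In the other two cases $I$ is its unique zero, and for $J=I$ the bracket vanishes only when $y=\sqrt{2(\lambda-I)}=\Psi(I)$ and $R$ is the maximizer in $\Psi(I)$. All the assertions follow.
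\end{proof}

The function $g$ is homogeneous of degree one and smooth where $0<r\neq b$. So for each minimizer $(\eta_0,c_0)$, Lemma~\ref{min} gives, at the point $(v(1-\eta_0),c_0)$,
\begin{equation}\label{grad}
lv\,\partial_rg=I,\qquad l\,\partial_bg=-w_0,\qquad I+w_0^2/2\leq\lambda,
\end{equation}
where $w_0=0$ for $(0,0)$ and $w_0=w$ for $(\eta^*,c^*)$.

\begin{lemma}[Shells]\label{shell}
For each $\eps>0$ there is $K_\eps<\infty$ such that, for all $r>0$ and $b\geq0$:
\begin{enumerate}
\item $g(r,b)-g(r-z,b)\leq\eps r+K_\eps z$ for $0\leq z\leq r$;
\item if $|b/r-1|\geq\eps$, then $|g(r+z,b)-g(r,b)|\leq K_\eps|z|$ for $z\geq-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among sets of a given volume, the centered ball has the largest $\nu_0$-measure. So the difference in part 1 is at most $s_d(dzr^{d-1})^{1/d}$, and Young's inequality applies. For the same reason $g(r',b)\leq s_dr'$, which gives part 2 for $|z|\geq\eps r/2$. For smaller $|z|$, use $\partial_rg(r',b)\leq s_d(r'/|b-r'|)^{d-1}$.
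\end{proof}

We next recall the skeleton decomposition; see \cite[Section I.12]{AN} and \cite[Lemma 4]{OCE}. Under $P^*$, a skeleton particle dies at rate $\beta$. It then has $j$ children, $i\geq1$ of them in the skeleton, with probability $p_j\binom ji(1-q)^{i-1}q^{j-i}$. The children start independent trees, with law $P^*$ for skeleton children and $P(\,\cdot\mid\mathcal E)$ for doomed ones. The latter is the law of a BBM with rate $\beta$ and offspring mean $f'(q)$. Separating the births with $i=1$ from those with $i\ge2$, we can build $Z$ from three independent objects:
\begin{itemize}
\item[--] the time $\sigma$, which is exponential with rate $\lambda$;
\item[--] the spine, to which groups of doomed trees are attached at Poisson times, with a mean of $\beta qf''(q)<\infty$ trees per unit time;
\item[--] the \emph{burst}, which is the family born at time $\sigma$, seen from the space-time point $(\sigma,X_\sigma)$.
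\end{itemize}
Let $P'$ be the law of $j$ independent BBMs started at $0$, where $j$ has the offspring distribution. The law $\hP$ of the burst is $P'$ conditioned on the survival of at least two of them. Let $\hS_u$ be the sausage of the burst at time $u$. For an integer $N\geq2$, let $\tau$ be the first time the burst has at least $N$ skeleton particles. Let $V_1,\dots,V_N$ be the positions at time $\tau$ of the first $N$ of them in genealogical order.

\begin{lemma}[Spine and burst]\label{dec}
\leavevmode
\begin{enumerate}
\item A doomed tree lives longer than $s$ with probability at most $e^{-\lambda s}$. It reaches distance $r$ from its root with probability at most $Ce^{-cr}$.
\item On $\{\sigma\leq t\}$ we have $X_\sigma+\hS_{t-\sigma}\subset S_t\subset\Sigma_\sigma\cup(X_\sigma+\hS_{t-\sigma})$. Given $\sigma$ and $X$, the second inclusion is strict with probability at most $Ce^{-\lambda(t-\sigma)}$.
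\item $\hP(y\in\hS_u)\leq CP(y\in S_u)$ and $\hP(y\notin\hS_u)\leq P^*(y\notin S_u)$.
\item $\hP(\tau>s)\leq C_Ne^{-2\lambda s}$. Given $\tau$, each $V_i$ is centered Gaussian with covariance $\tau\,\mathrm{Id}$. Hence, for $A,b\geq0$,
\begin{equation}\label{mom}
\hE e^{A\tau+b|V_i|}<\infty\quad\text{if}\quad A+b^2/2<2\lambda.
\end{equation}
\item On $\{\tau\leq u\}$ we have $\hS_u\supset V_i+S^i_{u-\tau}$ for $i\le N$, where $S^1,\dots,S^N$ are independent sausage processes with law $P^*$, independent of $(\tau,V_1,\dots,V_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A doomed tree has mean population $e^{-\lambda s}$ at time $s$. The sum of $\exp(\pm\sqrt{2\lambda}\,x_k)$ over its particles $x$ is a martingale for each coordinate $k$, so Doob's inequality completes part 1. The second inclusion in part 2 can be strict only if a tree attached before $\sigma$ is alive at time $t$, and part 1 bounds the probability of this. Part 3 follows from a union bound under $P'$ and from the fact that the burst contains a skeleton child. The time $\tau$ is stochastically dominated by a sum of independent exponential variables with rates $2\lambda,3\lambda,\dots,N\lambda$. The motion is independent of the genealogy, and part 4 follows. Part 5 is the branching property at time $\tau$.
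\end{proof}

\begin{lemma}[A ballistic spine]\label{spine}
Let $d\geq2$ and $l\ge l_{cr}$. The limit $\chi$ in \eqref{exponents} exists. Under $P^\theta$, $\nu(\Sigma_n)-\kappa\log n$ converges in probability to a finite variable $\Xi_\theta$, and
\[
\sup_{n,\theta}E^\theta\big[(n^\kappa e^{-\nu(\Sigma_n)})^p\big]<\infty\quad\text{for every }p\ge1.
\]
For $d=2$ and fixed $w$, the map $a\mapsto\chi$ is an increasing homeomorphism of $(0,\infty)$.
\end{lemma}

\begin{proof}
Since $\Sigma_n$ increases and $\omega$ is finite, we may take $\nu=\nu_0$. Then nothing depends on $\theta$. Let $A_k$ be the closed $a$-neighborhood of $X[k,k+1]$ and of the trees attached during $[k,k+1)$, so that $\Sigma_n=\bigcup_{0\le k<n}A_k$. The pairs $(X_{k+1}-X_k,A_k-X_k)$ are i.i.d., and we extend the sequence to $k\in\mathbb Z$. By Lemma~\ref{dec}, $\diam A_k$ has an exponential tail. Because of the drift, it follows that $P^\theta(A_j\cap A_k\neq\emptyset)\leq Ce^{-c|k-j|}$. Therefore
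\begin{equation}\label{chi}
E^\theta\Big|A_k\setminus\bigcup_{k-i\leq j<k}A_j\Big|=\chi+O(e^{-ci}),\qquad\text{where}\quad\chi:=E^\theta\Big|A_0\setminus\bigcup_{j<0}A_j\Big|.
\end{equation}
Taking $i=k$ and summing gives $E^\theta|\Sigma_n|/n\to\chi$.

Let $i_k=\lceil k^{1/(10d)}\rceil$ and $\xi_k=\min\{|A_k\setminus\bigcup_{k-i_k\leq j<k}A_j|,\,i_k^d\}$. There is a random $k_0$, larger than a suitable constant and with finite moments of all orders, such that for all $k\geq k_0$,
\[
|X_k-wk\theta|\leq k^{2/3},\qquad \diam A_k\leq i_k,\qquad A_k\cap A_j=\emptyset\ \text{ for } j<k-i_k.
\]
For such $k$,
\begin{equation}\label{incr}
\nu_0(A_k\setminus\Sigma_k)=l\,\xi_k(wk)^{1-d}+O(k^{-6/5}),
\end{equation}
with a deterministic error bound. If $d\geq3$, this is summable and the claims follow.

Let $d=2$. By \eqref{chi}, $E^\theta\xi_k=\chi+O(1/k)$. Put $Y_{j,n}=\sum_{j\leq k<n}(\xi_k-E^\theta\xi_k)/k$. This sum depends only on the pairs with index $i\geq j-i_j$, and changing the $i$th pair changes it by $O((1+i)^{3/20-1})$. The bounded differences inequality \cite{Mc} gives
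\[
E^\theta e^{sY_{j,n}}\leq\exp(Cs^2j^{-1/2}),\qquad s\in\R.
\]
So $Y_{1,n}$ converges in $L^2$, and \eqref{incr} gives the convergence of $\nu_0(\Sigma_n)-\kappa\log n$. It also gives
\[
\nu_0(\Sigma_n)-\kappa\log n\geq-C-\kappa\log k_0+(l/w)Y_{k_0,n}.
\]
Decomposing according to the value of $k_0$ and using the Cauchy--Schwarz inequality, we bound the $p$th moment by $C\sum_jj^{p\kappa}P^\theta(k_0=j)^{1/2}<\infty$.

Finally, indicate the radius by a superscript. For $a'>a$ we have
\[
2w(a'-a)\leq\chi^{a'}-\chi^{a}\leq E^\theta|A_0^{a'}|-E^\theta|A_0^a|,\qquad \chi^a\le E^\theta|A_0^a|.
\]
The lower bound holds because every line orthogonal to $\theta$ that meets $X[0,n]$ meets $\Sigma_n^{a'}\setminus\Sigma_n^a$ in length at least $2(a'-a)$. The upper bounds are union bounds. Planar Brownian paths have zero area, and so do the level sets $\{\operatorname{dist}(\cdot,F)=a\}$ of a compact set $F$. Thus $E^\theta|A_0^a|$ is continuous in $a$ and tends to $0$ as $a\downarrow0$, which proves the last assertion.
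\end{proof}

For $d=1$ and $0<y<L$, let $\Lambda_L(y)$ be the rate at which a spine located at $y$ produces a group of doomed trees that eventually leaves $(0,L)$. Let $Q^L_s(y,x)$ be the heat kernel of $\frac12\partial^2-\Lambda_L$ on $(0,L)$ with Dirichlet boundary conditions.

\begin{lemma}[A confined spine]\label{conf}
There is a constant $\ell$ such that, as $L\to\infty$ with $s/L^3$ in a compact subset of $(0,\infty)$, uniformly in $x$ and $y$,
\[
Q^L_s(y,x)=\frac2L\exp\Big[-\frac{\pi^2s}{2(L-2\ell)^2}\Big]\Big(\sin\frac{\pi y}L\sin\frac{\pi x}L+o(1)\Big).
\]
\end{lemma}

\begin{proof}
The potential $\Lambda_L$ is symmetric about $L/2$ and converges pointwise to some $\Lambda_\infty$. By Lemma~\ref{dec}, $0\leq\Lambda_L(y)\leq Ce^{-cy}$ for $y\leq L/2$. Let $\mu_1<\mu_2$ be the two lowest eigenvalues of $-\frac12\partial^2+\Lambda_L$. The min-max principle, with the test function $\sin(\pi y/L)$, gives $\mu_1=\pi^2/(2L^2)+O(L^{-3})$ and $\mu_2\geq2\pi^2/L^2$. The terms after the first in the eigenfunction expansion therefore contribute at most
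\[
e^{-\mu_2(s-L^2)}\sup_xQ^L_{L^2}(x,x)=o(L^{-1}e^{-\mu_1s}).
\]

Put $\vartheta=\sqrt{2\mu_1}$, and normalize the first eigenfunction by $\phi'(0)=1$. Then
\[
\vartheta\phi(y)=\sin\vartheta y+2\int_0^y\sin(\vartheta(y-z))\Lambda_L(z)\phi(z)\dd z.
\]
By Gronwall's inequality, $\phi(y)\leq Cy$ on $[0,L/2]$, and $\phi$ converges pointwise to the solution $\phi_\infty\ge0$ of $\phi''=2\Lambda_\infty\phi$ with the same initial data. Let $A=1+2\int_0^\infty\Lambda_\infty\phi_\infty$ and $\ell=2A^{-1}\int_0^\infty z\Lambda_\infty\phi_\infty$. Then $\vartheta\phi(y)=A\sin\vartheta y+o(1)$ uniformly on $[0,L/2]$. The symmetry condition $\phi'(L/2)=0$ reads
\[
(A+o(1))\cos(\vartheta L/2)+\vartheta(A\ell+o(1))\sin(\vartheta L/2)=0.
\]
Since $\vartheta L\to\pi$, this gives $\vartheta=\pi/(L-2\ell+o(1))$, and the lemma follows.
\end{proof}

\section{The front of the branching Brownian sausage}

Let $h(t,r)=P(r\mathbf e\in S_t)$, and put
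\[
\rho(t)=vt-b_d\log\Big(1+\frac{vt}{2b_d}\Big),\qquad b_d=\frac{d+2}{2v}.
\]
Then $\rho(0)=0$, $v/2\leq\rho'\leq v$ and $\zeta=Ib_d/v$.

\begin{proposition}[Position of the front]\label{front}
\leavevmode
\begin{enumerate}
\item As $t\to\infty$, $h(t,\rho(t)+z)$ converges locally uniformly to a continuous function $U(z)$. If \eqref{L} holds, then $0<U(z)\leq C(1+z_+)e^{-vz}$. If \eqref{L} fails, then $U\equiv0$.
\item For large $t$ and all $z\geq0$, we have $h(t,\rho(t)+z)\leq Ce^{-vz/2}$.
\item If \eqref{L} holds, there is $\gamma>0$ such that $P^*(y\notin S_t)\leq Ce^{-\gamma(\rho(t)-|y|)}$ for all $t\geq0$ and $|y|\leq\rho(t)$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{front}}

By symmetry, $h(t,|x|)$ is the probability that a BBM started at $x$ hits $\bar B(0,a)$ by time $t$. It therefore solves the Fisher--KPP equation
\[
h_t=\tfrac12h_{rr}+\frac{d-1}{2r}h_r+F(h)\quad(r>a),\qquad F(h)=\beta\big(1-h-f(1-h)\big).
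\]
The function $F$ is concave and $C^1$ on $[0,1]$, with $F(0)=F(1-q)=0$ and $F'(0)=v^2/2$. Put
\[
k(h)=\frac{v^2}2-\frac{F(h)}h=\beta\sum_jp_j\sum_{0\le i<j}\big(1-(1-h)^i\big).
\]
Then $k$ is bounded and increasing, and $k(0+)=0$. For $j\geq2$, the inner sum is comparable to $j\min(1,jh)$. Hence \eqref{L} is equivalent to $\int_0^\infty zk(e^{-z})\dd z<\infty$.

For $r\ge a$, apply Doob's inequality to the martingale $\sum_{x\in Z(s)}\exp(\vartheta x\cdot\mathbf e-(\vartheta^2+v^2)s/2)$ with $\vartheta=(r-a)/t$. Writing $r=vt+y$, we get
\begin{equation}\label{gauss}
h(t,vt+y)\leq\exp\big[-v(y-a)-(y-a)^2/(2t)\big].
\end{equation}

\medskip\noindent\underline{Step 1: the wave.}
Since $0<F(h)\le F'(0)h$ on $(0,1-q)$, there is a decreasing solution $U_0$ of $\frac12U_0''+vU_0'+F(U_0)=0$ with $U_0(-\infty)=1-q$ and $U_0(\infty)=0$; see \cite{AW}. The function $\psi=e^{vz}U_0$ satisfies $\psi''=2k(U_0)\psi$ and $\psi(-\infty)=0$. So it is convex and increasing, and in particular $|U_0'|\leq vU_0$. Since $k(U_0(z))\to0$, we have $\psi(z)=e^{o(z)}$ as $z\to\infty$.

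By convexity, $\psi(z)\leq C(1+z)\psi'(z)$ for $z\geq0$. Thus $(\log\psi')'\leq C(1+z)k(U_0)$, which is integrable on $(0,\infty)$ under \eqref{L}. On the other hand $\psi(z)\geq cz$, so $\psi''(z)\geq czk(e^{-vz})$ for large $z$. It follows that $\lim_{z\to\infty}e^{vz}U_0(z)/z$ exists in $(0,\infty]$, and that it is finite exactly when \eqref{L} holds.

\medskip\noindent\underline{Step 2: an upper bound.}
For $t\geq t_0:=1+2a/v$ and $y\geq-vt/2$, put $r=vt+y$ and
\[
H(t,y)=e^{1/(v^2t)}\,r^{(d-1)/2}e^{vy}h(t,r).
\]
A direct computation gives
\[
H_t=\tfrac12H_{yy}-KH,\qquad K=k(h)+\frac{(d-1)(d-3)}{8r^2}+\frac1{v^2t^2},\qquad 0\leq K\leq k(h)+Ct^{-2}.
\]
Let $\mathsf p_s(x,y)\leq Cxys^{-3/2}$ be the Dirichlet heat kernel of $(0,\infty)$. Let $\mathsf q_s(y)=y(2\pi s^3)^{-1/2}e^{-y^2/2s}$ be the density of the hitting time of $0$ from $y$.

Fix a large $t$, and put $y_0=\log^2t$ and $s_0=2y_0/v$. On $[s_0,t]\times[-y_0,\infty)$, the function $H$ is a bounded subsolution of the heat equation. Since $h\leq1$, it is at most $t^{-2}$ on the line $y=-y_0$. So for $-y_0\leq y\leq0$, using \eqref{gauss},
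\begin{equation}\label{apriori}
H(t,y)\leq t^{-2}+Cy_0t^{-3/2}\int_{-y_0}^\infty(x+y_0)H(s_0,x)\dd x\leq t^{-3/2}(\log t)^C\leq Ct^{-11/8}.
\end{equation}
For $y>0$, Duhamel's formula reads
\begin{align}
H(t,y)={}&\int_0^\infty\mathsf p_{t-t_0}(x,y)H(t_0,x)\dd x+\int_{t_0}^t\mathsf q_{t-s}(y)H(s,0)\dd s\nonumber\\
&-\int_{t_0}^t\!\int_0^\infty\mathsf p_{t-s}(x,y)(KH)(s,x)\dd x\dd s.\label{duh}
\end{align}
Drop the last term, split the second at $s=t/2$, and use \eqref{apriori}. This yields
\begin{equation}\label{Hb}
H(t,y)\leq C(y+t^{1/8})t^{-3/2},\qquad y\geq0.
\end{equation}
If $r=\rho(t)+z$, then $e^{-vy}=e^{-vz}(1+vt/2b_d)^{(d+2)/2}$. So \eqref{apriori} and \eqref{Hb} give, for large $t$,
\begin{equation}\label{hb}
h(t,\rho(t)+z)\leq C(z_++t^{1/8})e^{-vz},
\end{equation}
the case $z\leq0$ being trivial.

\medskip\noindent\underline{Step 3: asymptotics ahead of the front.}
Assume \eqref{L} in this step. By \eqref{gauss}, for $x\ge0$ we have $K(s,x)\leq\bar k(x)+Cs^{-2}$, where $\bar k(x)=k(1\wedge e^{-v(x-a)})$ is decreasing and $\int_0^\infty x\bar k(x)\dd x<\infty$. Let $t\to\infty$ with $y/t^{1/4}\in[1/2,2]$, and multiply \eqref{duh} by $t^{3/2}/y$.

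For $s\leq t/2$, the kernels $t^{3/2}y^{-1}\mathsf p_{t-s}(x,y)$ and $t^{3/2}y^{-1}\mathsf q_{t-s}(y)$ are bounded by $Cx$ and $C$. They converge pointwise to $x\sqrt{2/\pi}$ and $1/\sqrt{2\pi}$. Since $H\geq0$, the double integral in \eqref{duh} is at most the sum of the other two terms, so Fatou's lemma gives $\iint xKH\dd x\dd s<\infty$. By dominated convergence, the first term and the parts $s\leq t/2$ of the other two have finite limits.

Now consider $s\geq t/2$. The second term contributes $O(t^{1/8}/y)=o(1)$. For the third, use \eqref{Hb} and the identities $\int_0^\infty\mathsf p_s(x,y)\dd s=2(x\wedge y)$ and $\int_0^\infty x\mathsf p_s(x,y)\dd x=y$. Its contribution is at most
\[
C\int_0^\infty\Big(\frac xy\wedge1\Big)(x+t^{1/8})\bar k(x)\dd x+\frac Ct=o(1).
\]
Thus $t^{3/2}H(t,y)/y$ has a finite limit.

We check that the limit is positive. By the Feynman--Kac formula and Jensen's inequality,
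\[
H(t,y)\geq c\int_0^\infty\mathsf p_{t'}(x,y)H(t_0,x)\exp\Big[-E\int_0^{t'}\bar k(Y_s)\dd s\Big]\dd x,\qquad t'=t-t_0,
\]
where $Y$ is a three-dimensional Bessel bridge from $x$ to $y$. The variable $Y_s$ is a mixture of norms of Gaussian vectors in $\R^3$ with covariance $s(t'-s)/t'\geq\min(s,t'-s)/2$ times the identity. Since $\bar k$ decreases, $E\bar k(Y_s)$ can only increase if these vectors are centered and their variance is reduced. Using the Green function of $\R^3$, we bound the expectation in the exponent by $C\int_0^\infty x\bar k(x)\dd x$. So the limit is positive.

We conclude that for some $C_1\in(0,\infty)$,
\begin{equation}\label{ahead}
h(t,\rho(t)+z)=(C_1+o(1))\,ze^{-vz}\quad\text{uniformly for } t^{1/4}\leq z\leq(2t)^{1/4}.
\end{equation}

\medskip\noindent\underline{Step 4: matching.}
This step follows \cite{NRR}. Under \eqref{L}, let $\tilde U$ be a translate of $U_0$ with $\lim e^{vz}\tilde U(z)/z>C_1$. If \eqref{L} fails, let $\tilde U$ be any translate. For large $t_1$, put $z_1=t_1^{1/4}$ and
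\[
W(t,z)=e^{vz}\big[h(t,\rho(t)+z)-\tilde U(z)\big],\qquad t_1/2\leq t\leq t_1,\quad|z|\leq z_1.
\]
With $\epsilon=\rho'(t)-v+(d-1)/(2r)=O(1/t_1)$, we have
\[
W_t=\tfrac12W_{zz}+\epsilon W_z-(\tilde k+v\epsilon)W+\epsilon e^{vz}\tilde U',
\]
where $\tilde k=\tilde k(t,z)\geq0$ because $F'\leq v^2/2$. At points where $W>0$, \eqref{hb} gives $e^{vz}|\tilde U'|\leq ve^{vz}\tilde U\leq Cz_1$, so the last term is $O(z_1/t_1)$ there. On the parabolic boundary, $W(t_1/2,\cdot)\leq Cz_1$ and $W(\cdot,-z_1)\leq e^{-vz_1}$. Also $W(\cdot,z_1)\leq0$, by \eqref{ahead} if \eqref{L} holds, and by \eqref{hb} and Step 1 if it fails.

The function
\[
\overline W(t,z)=C'\cos(z/z_1)\Big(\frac{z_1^3}{t_1}+z_1e^{-(t-t_1/2)/(4z_1^2)}\Big)
\]
satisfies $\overline W_t-\frac12\overline W_{zz}\geq\overline W/(4z_1^2)$. For large $C'$ and $t_1$, this exceeds $|\epsilon\overline W_z|+v|\epsilon|\overline W+Cz_1/t_1$, and $\overline W>W$ on the parabolic boundary. So $W$ cannot touch $\overline W$, and
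\begin{equation}\label{match}
h(t_1,\rho(t_1)+z)\leq\tilde U(z)+Ct_1^{-1/4}e^{-vz},\qquad|z|\leq t_1^{1/4}.
\end{equation}
Together with \eqref{hb}, this proves part 2. If \eqref{L} fails, then \eqref{match} holds for every translate, so $U\equiv0$. If \eqref{L} holds, the same argument applies to $-W$ for translates with $\lim e^{vz}\tilde U(z)/z<C_1$, since now $e^{vz}\tilde U\leq Cz_1$ on the whole rectangle. Part 1 follows, with $U$ the translate whose limit equals $C_1$.

\medskip\noindent\underline{Step 5: behind the front.}
Assume \eqref{L}. We use a standard cutting argument; compare \cite[Lemma 1]{OE}. By part 1, $\inf_{t\ge0}h(t,\rho(t))=:c_1>0$. Since $h$ increases with $t$, we have $h(t,r)\geq c_1$ whenever $r\leq\rho(t)$.

Let $z=\rho(t)-|y|\geq1$ and $s=\eps z$, where $\eps\leq1/(2v)$ is small. Comparison of the skeleton with a Yule process of rate $\lambda$ gives $P^*(|Z(s)|\leq z)\leq ze^{-\lambda s}$. The probability that some particle lies outside $B(0,z/2)$ at time $s$ is at most $Ce^{\beta ms-z^2/(16s)}\leq Ce^{-z}$. In the remaining case, more than $z$ particles lie within distance $\rho(t)-z/2\leq\rho(t-s)$ of $y$. By the Markov property under $P$, all their sausages miss $y$ with probability at most $(1-c_1)^z$. This proves part 3.\qed

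\subsection{The measure of the sausage}

For $d\geq2$, put
\[
\Delta(x,u)=\nu_0(x+\hS_u)-lg(\rho(u),|x|).
\]
For $d=1$, define $D_u^\pm$ by $\hS_u=[-\rho(u)-D_u^-,\ \rho(u)+D_u^+]$.

\begin{proposition}[Sausage of the burst]\label{conv}
Let $u\to\infty$. If $d\geq2$, let also $x_u/\rho(u)\to\xi$, where $|\xi|\neq1$.
\begin{enumerate}
\item Assume \eqref{L}. If $d\geq2$, then $\Delta(x_u,u)$ converges in probability to a finite variable $\Delta_\xi$. If $d=1$, then $(D_u^+,D_u^-)$ converges in law to a finite vector $(D^+,D^-)$.
\item Assume that \eqref{L} fails. If $d\geq2$, then $\nu_0\big((x_u+\hS_u)\setminus B(x_u,\rho(u)-A)\big)\to0$ in probability for every $A>0$. If $d=1$, then $D_u^\pm\to-\infty$ in probability.
\end{enumerate}
\end{proposition}

\begin{proof}
Part 2 follows from Proposition~\ref{front}, Lemma~\ref{shell}(2) and Lemma~\ref{dec}(3) by taking expectations.

Assume \eqref{L}. For a unit vector $\theta$, let $J_u(z,\theta)$ be the indicator of $\{(\rho(u)+z)\theta\notin\hS_u\}$. We work under $P'$, with natural filtration $(\mathcal F_s)$, and condition on an early time as Lalley and Sellke do in \cite{LS}. If $x_i$ are the particles at time $s$, Proposition~\ref{front} gives
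\[
E'[J_u(z,\theta)\mid\mathcal F_s]\longrightarrow Y_s(z,\theta):=\prod_i\big(1-U(z+vs-\theta\cdot x_i)\big).
\]
So $Y_s$ is a bounded martingale, and $J_u(z,\theta)$ converges weakly in $L^2(P')$ to its limit $Y(z,\theta)$.

Take a second point $(z',\theta')$ with $\theta'\neq\theta$, and write $J_u'$ and $Y'$ for the corresponding variables. The covariance of two events is at most the smaller of their probabilities in absolute value. We apply this to the events that the sausage of the $i$th subtree covers the one point and the other. For any $v'\in(0,v)$, we obtain
\[
\limsup_{u\to\infty}\big|E'[J_uJ_u'\mid\mathcal F_s]-Y_sY_s'\big|\leq C\sum_i\exp\Big[-v'\Big(vs-\frac{\theta+\theta'}2\cdot x_i\Big)\Big].
\]
The right-hand side has mean $C\exp[s(v^2/2-vv'+v'^2|\theta+\theta'|^2/8)]$. Since $|\theta+\theta'|<2$, this tends to $0$ as $s\to\infty$ when $v'$ is close to $v$. Hence $J_uJ_u'\to YY'$ weakly, and
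\begin{equation}\label{cov}
E'[(J_u-Y)(J_u'-Y')]\to0.
\end{equation}

Let $d=1$, and take $\theta=1$, $\theta'=-1$. Since $\hP$ has a bounded density with respect to $P'$, the probability $\hP(D_u^+<z,D_u^-<z')$ converges for all $z,z'$. Tightness follows from parts 2 and 3 of Proposition~\ref{front}.

Let $d\geq2$. In polar coordinates around $x_u$,
\[
\Delta(x_u,u)=l\int_{-\rho(u)}^\infty\int_{\mathbb S^{d-1}}\Big|\theta+\frac{x_u}{\rho(u)+z}\Big|^{1-d}\big(\one_{\{z>0\}}-J_u(z,\theta)\big)\dd\theta\dd z.
\]
By Proposition~\ref{front} and Lemma~\ref{shell}(2), the part $|z|>A$ has $L^1(\hP)$ norm at most $Ce^{-cA}$ for large $u$. For $|z|\leq A$, the weight converges uniformly to the bounded function $|\theta+\xi|^{1-d}$. The diagonal $\theta=\theta'$ is a null set, so by \eqref{cov} we may replace $J_u$ by $Y$ in this part, with an error that tends to $0$ in $L^2$. Letting $A\to\infty$ completes the proof.
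\end{proof}

The next lemma turns the one-point estimate of Proposition~\ref{front}(3) into an exponential bound.

\begin{lemma}[Uncovered mass]\label{unc}
Assume \eqref{L}. There is a constant $C_0$ with the following property. Let $u,A\geq0$, and let $\mu$ be an absolutely continuous measure such that
\[
\Phi(z):=\mu\big(B(0,\rho(u))\setminus B(0,\rho(u)-z)\big)\leq A+\gamma z/2,\qquad0\leq z\leq\rho(u).
\]
Then $E^*e^{-\mu(S_u)}\leq C_0\,e^{A-\mu(B(0,\rho(u)))}$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(u)$. Let $D(z)\leq\Phi(z)$ be the $\mu$-measure of the part of this shell that is not covered by $S_u$. Then
\[
e^{D(\rho)}=1+\int_0^\rho e^{D(z)}\dd D(z)\leq1+\int_{B(0,\rho)\setminus S_u}e^{\Phi(\rho-|y|)}\mu(\mathrm dy).
\]
By Proposition~\ref{front}(3), the mean of the right-hand side is at most $1+C\int_0^\rho e^{-\gamma z}\dd e^{\Phi(z)}$. Integration by parts bounds this by $C_0e^A$. Finally, $\mu(S_u)\ge\mu(B(0,\rho))-D(\rho)$.
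\end{proof}

\section{Proof of Theorems~\ref{thm1} and \ref{thm2} for $d\geq2$}

Under the conditioning of Theorem~\ref{thm2}, the BBM has law $e^{-\nu(S_t)}\mathrm dP^*/\cP(t)$. So both theorems follow once we know which configurations contribute to $\cP(t)$, and how much. We assume \eqref{L} until the end of Section~\ref{concl}, where its necessity is proved.

\subsection{Localization}

Fix $\eps>0$ and $p\in(1,2)$ such that $I+\eps+\eps^2/2<\lambda$ and, for each minimizer,
\begin{equation}\label{choice}
p(I+\eps)+p^2(w_0+\eps)^2/2<2\lambda.
\end{equation}
This is possible by Lemma~\ref{min} and \eqref{grad}. For $\delta>0$, say that $(s,x)$ is \emph{near} the minimizer $(\eta_0,c_0)$ if $|s-\eta_0t|\leq\delta t$ and $\big||x|-c_0t\big|\leq\delta t$. Put
\[
\Gamma_t=\Big\{\tau\leq\delta t,\ \max_{i\leq N}|V_i|\leq\delta t\Big\}.
\]

\begin{lemma}[Localization]\label{loc}
For every sufficiently small $\delta$ there is $N$ such that the following hold for large $t$.
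\begin{enumerate}
\item If $(s,x)$ is near a minimizer, then $\hE[e^{-p\Delta(x,t-s)};\Gamma_t]\leq C$.
\item The event that $\Gamma_t$ fails or $(\sigma,X_\sigma)$ is not near any minimizer contributes at most $e^{-(I+c)t}$ to $E^*e^{-\nu(S_t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{dec}(5), on $\{\tau\leq u\}$,
\begin{equation}\label{avg}
\nu_0(x+\hS_u)\geq\frac1N\sum_{i=1}^N\nu_0(x+V_i+S^i_{u-\tau}).
\end{equation}

For part 1, put $u=t-s$. On $\Gamma_t$, the points $(\rho(u),|x|)/t$ and $(\rho(u-\tau),|x+V_i|)/t$ lie within $C\delta$ of $(v(1-\eta_0),c_0)$, which is off the diagonal. For small $\delta$, \eqref{grad} and the mean value theorem give
\begin{equation}\label{mvt}
lg(\rho(u),|x|)-lg(\rho(u-\tau),|x+V_i|)\leq(I+\eps)\tau+(w_0+\eps)|V_i|.
\end{equation}
By Lemma~\ref{shell}(2), for large $N$ the measures $\frac pN\nu_0(x+V_i+\cdot)$ satisfy the hypothesis of Lemma~\ref{unc} at time $u-\tau$, with $A=0$. The $S^i$ are independent, so \eqref{avg} and \eqref{mvt} yield
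\[
\hE[e^{-p\Delta(x,u)};\Gamma_t]\leq C_0^N\,\hE\max_i\exp\big[p(I+\eps)\tau+p(w_0+\eps)|V_i|\big].
\]
This is finite by \eqref{mom} and \eqref{choice}.

For part 2, let $\eps'>0$. Use \eqref{avg} and Lemma~\ref{unc} again, now with Lemma~\ref{shell}(1), which also lets us replace $\rho(u)$ by $vu$. For $N$ large in terms of $\eps'$, we get
\[
E^*\big[e^{-\nu(S_t)}\mid\sigma,X_\sigma,\tau,V_1,\dots,V_N\big]\leq C_Ne^{\eps't}\sum_i\exp\big[-lg\big(v(t-\sigma-\tau)_+,|X_\sigma+V_i|\big)\big].
\]
By Lemma~\ref{dec}(4) and Gaussian tail bounds, for each $i$ and $j$ the vector $t^{-1}(\sigma,X_\sigma,\tau,V_i,V_j)$ satisfies the large deviation upper bound with the good rate function
\[
\mathcal J(\eta,\xi,\eta',\xi',\xi'')=\lambda\eta+\frac{|\xi|^2}{2\eta}+2\lambda\eta'+\frac{\max(|\xi'|,|\xi''|)^2}{2\eta'},\qquad\eta,\eta'\geq0.
\]
By convexity,
\[
\mathcal J+lg\big(v(1-\eta-\eta')_+,|\xi+\xi'|\big)\geq G(\eta+\eta',|\xi+\xi'|)+\lambda\eta'\geq I.
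\]
The left-hand side equals $I$ only if $\eta'=0$, $\xi'=\xi''=0$ and $(\eta,|\xi|)$ minimizes $G$. On the event in part 2, for some $j$ the vector lies at distance at least $\delta$ from these points. On that closed set, the infimum of the left-hand side exceeds $I$ by an amount that depends on neither $N$ nor $\eps'$. Choose $\eps'$ smaller than this amount, apply the upper bound in Varadhan's lemma \cite[Lemma 4.3.6]{DZ}, and sum over $i$ and $j$.
\end{proof}

Fix a small $\delta$ and the corresponding $N$. Let $\cP_0(t)$ and $\cP_1(t)$ be the contributions to $E^*[e^{-\nu(S_t)};\Gamma_t]$ of the events that $(\sigma,X_\sigma)$ is near $(0,0)$ and near $(\eta^*,c^*)$. We set $\cP_0=0$ for $l>l_{cr}$ and $\cP_1=0$ for $l<l_{cr}$. Then
\begin{equation}\label{split}
\cP(t)=\cP_0(t)+\cP_1(t)+O(e^{-(I+c)t}).
\end{equation}

\subsection{The centered contribution}

Let $l\leq l_{cr}$. Condition on $\sigma$ and on the spine with its trees, and put $u=t-\sigma$. By Proposition~\ref{front}(3), $\nu(\Sigma_\sigma\setminus(X_\sigma+\hS_u))\to0$ and $\omega(X_\sigma+\hS_u)\to\omega(\R^d)$ in probability. By \eqref{grad}, $lg(\rho(u),|X_\sigma|)-ls_d\rho(t)\to-I\sigma$. So Lemma~\ref{dec}(2) and Proposition~\ref{conv} give
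\[
\nu(S_t)-ls_d\rho(t)\longrightarrow\Delta_0+\omega(\R^d)-I\sigma\quad\text{in probability}.
\]
Lemma~\ref{loc}(1) provides the uniform integrability needed to take the expectation over the burst on $\Gamma_t$. As in \eqref{mvt}, it also bounds the conditional expectation of $e^{ls_d\rho(t)-\nu(S_t)}\one_{\Gamma_t}$, for $(\sigma,X_\sigma)$ near $(0,0)$, by $Ce^{(I+\eps)\sigma+\eps|X_\sigma|}$. This is integrable by the choice of $\eps$. Dominated convergence gives
\begin{equation}\label{P0}
\cP_0(t)\sim e^{-\omega(\R^d)}\,\hE e^{-\Delta_0}\;e^{-ls_d\rho(t)}\int_0^\infty\lambda e^{-(\lambda-I)s}\dd s\sim Ct^\zeta e^{-It}.
\end{equation}
Within this contribution, $\sigma$ is asymptotically exponential with rate $\lambda-I$.

\subsection{The ballistic contribution}

Let $l\geq l_{cr}$. Write $u=t-s$ and $x=b\theta$ with $b=|x|$. Then
\begin{equation}\label{P1int}
\cP_1(t)=\iint\frac{\lambda}{(2\pi s)^{d/2}}\exp\Big[-\lambda s-\frac{b^2}{2s}-lg(\rho(u),b)\Big]\Theta_t(s,x)\dd x\dd s,
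\end{equation}
where the integral is over $(s,x)$ near $(\eta^*,c^*)$ and
\[
\Theta_t(s,x)=E^*\big[e^{lg(\rho(u),b)-\nu(S_t)}\one_{\Gamma_t}\mid\sigma=s,\ X_\sigma=x\big].
\]
The variable inside this expectation is at most $Ce^{-\Delta(x,u)}\one_{\Gamma_t}$, so it is bounded in $L^p$ by Lemma~\ref{loc}. We call the region $|s-\eta^*t|\le t^{3/5}$, $|b-c^*t|\leq t^{3/5}$ the \emph{window}.

\begin{lemma}\label{theta}
In the window, $t^\kappa\Theta_t(s,x)\leq Ce^{(b-ws)^2/(4s)}$. If $\theta$ is fixed and $s-\eta^*t$ and $b-c^*t$ are $O(\sqrt t)$, then $t^\kappa\Theta_t(s,x)$ converges to a number $\Theta(\theta)\in(0,\infty)$ that depends only on $\theta$.
\end{lemma}

\begin{proof}
Let $n=\lfloor(1-R^*)\eta^*t-t^{3/4}\rfloor$. This is shortly before the spine enters $B(x,\rho(u))$. Recall the pieces $A_k$ from the proof of Lemma~\ref{spine}. Let $\mathcal G_t$ be the event that
\begin{itemize}
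\item[--] $|X_k-wk\theta|\leq t^{2/3}$ and $\diam A_k\leq t^{1/(10d)}$ for all $0\le k\leq s$;
\item[--] $S_t=\Sigma_s\cup(x+\hS_u)$;
\item[--] $\hS_u\subset B(0,\rho(u)+t^{2/3})$.
\end{itemize}
Uniformly in the window, the conditional probability of $\mathcal G_t^c$ decays faster than any power of $t$. For the first two conditions, this follows from Gaussian bounds for the bridge and from Lemma~\ref{dec}. If the third fails, then $\hS_u$ contains a ball of radius $a$ outside $B(0,\rho(u)+t^{2/3}-2a)$. The expected volume of that part of $\hS_u$ is controlled by Proposition~\ref{front}(2). By H\"older's inequality, we may therefore restrict $\Theta_t$ to $\mathcal G_t$, with an error smaller than any power of $t$.

On $\mathcal G_t$, for $k\le s$, every point of $A_k$ is at distance
\[
c^*t-wk+O(t^{2/3})=\rho(u)+w(n+t^{3/4}-k)+O(t^{2/3})
\]
from $x$. So $\Sigma_n$ is disjoint from $x+\hS_u$, while the pieces with $k\geq n+2t^{3/4}$ lie in $B_t:=B(x,\rho(u)-t^{2/3})$. The remaining pieces have total volume $O(t^{3/4+1/10})$. These pieces, and the ball $B(x,\rho(u)+t^{2/3})$, are at distance at least $ct$ from the origin. In that region $\nu_0$ has density $O(1/t)$ and $|\omega|$ has mass $o(1)$. Consequently, on $\mathcal G_t$,
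\begin{equation}\label{sandwich}
\nu_0(x+\hS_u)-o(1)\leq\nu(S_t)-\nu(\Sigma_n)\leq\nu_0\big((x+\hS_u)\cup B_t\big)+o(1).
\end{equation}
By Proposition~\ref{front}(3), the difference between the two bounds tends to $0$ in probability.

It remains to transfer Lemma~\ref{spine} to the bridge. Let $\varphi_s$ be the density of Brownian motion at time $s$. Up to a time $j\le n$, the spine conditioned on $X_s=x$ has density
\[
\mathcal D_j=\frac{\varphi_{s-j}(x-X_j-w(s-j)\theta)}{\varphi_s(x-ws\theta)}\leq Ce^{(b-ws)^2/(2s)}
\]
with respect to $P^\theta$. By the Cauchy--Schwarz inequality and Lemma~\ref{spine},
\[
E^\theta\big[\mathcal D_n\,n^\kappa e^{-\nu(\Sigma_n)}\big]\leq C(E^\theta\mathcal D_n^2)^{1/2}\leq C\|\mathcal D_n\|_\infty^{1/2}.
\]
The spine and the burst are independent, so this and the lower bound in \eqref{sandwich} prove the first assertion.

In the situation of the second assertion, $\mathcal D_n$ is bounded and $\mathcal D_j\to1$ for each fixed $j$. Approximating $\nu(\Sigma_n)-\kappa\log n$ in probability by $\nu(\Sigma_j)-\kappa\log j$ with $j$ large, we see that its law under the bridge converges to the $P^\theta$-law of $\Xi_\theta$. Moreover, $n^\kappa e^{-\nu(\Sigma_n)}$ remains bounded in $L^p$ under the bridge. Now \eqref{sandwich}, Proposition~\ref{conv} and Lemma~\ref{loc}(1) give the claim, with
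\[
\Theta(\theta)=\big((1-R^*)\eta^*\big)^{-\kappa}\,E^\theta e^{-\Xi_\theta}\;\hE e^{-\Delta_{\theta/R^*}}.\qedhere
\]
\end{proof}

We now apply Laplace's method to \eqref{P1int}. Since $I=\lambda-w^2/2$,
\[
\lambda s+\frac{b^2}{2s}+lg(vu,b)=It+\frac{(b-ws)^2}{2s}+b\,\Omega(vu/b).
\]
The affine functions $b-ws$ and $vu-R^*b$ of $(s,b)$ vanish together only at $(\eta^*t,c^*t)$. So for small $\delta$, Lemma~\ref{min} gives
\begin{equation}\label{quad}
\frac{(b-ws)^2}{4s}+b\,\Omega(vu/b)\geq c\,\frac{(s-\eta^*t)^2+(b-c^*t)^2}t.
\end{equation}
The difference $lg(vu,b)-lg(\rho(u),b)$ is $O(\log t)$ on the whole domain of integration. By \eqref{grad}, in the window it equals $\zeta\log t+\mathrm{const}+o(1)$. Since $\Theta_t\leq C$, the region outside the window contributes $O(\exp[-It-ct^{1/5}])$.

In the window, substitute $s=\eta^*t+s'\sqrt t$ and $b=c^*t+b'\sqrt t$. The measure $s^{-d/2}b^{d-1}\dd b\dd s\dd\theta$ becomes $(C+o(1))t^{d/2}\dd b'\dd s'\dd\theta$. Lemma~\ref{theta} and \eqref{quad} justify dominated convergence, and we obtain
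\begin{equation}\label{P1}
\cP_1(t)\sim Ct^{\zeta+d/2-\kappa}e^{-It}.
\end{equation}
Within this contribution, the limiting density of $(s',b')$ is proportional to
\[
\exp\Big[-\frac{(b'-ws')^2}{2\eta^*}-\frac{\Omega''(R^*)}{2c^*}(vs'+R^*b')^2\Big].
\]

\subsection{Conclusion}\label{concl}

Under \eqref{L}, Theorem~\ref{thm1} and parts 1 and 2 of Theorem~\ref{thm2} follow from \eqref{split}, \eqref{P0} and \eqref{P1}. At $l=l_{cr}$ we have $\cP_1(t)/\cP_0(t)\sim Ct^{d/2-\kappa}$, which tends to infinity for $d\geq3$. For $d=2$, the speed $w=\sqrt{2(\lambda-I)}=l_{cr}M$ does not depend on $a$, and $d/2-\kappa=1-\chi/M$. Part 3 of Theorem~\ref{thm2} now follows from the last assertion of Lemma~\ref{spine}.

Suppose now that \eqref{L} fails. Define $\cP_0$, $\cP_1$ and $\Theta_t$ without $\Gamma_t$, so that $\cP\geq\cP_0+\cP_1$, and fix $A>0$. In the centered case, for given $\sigma$ and spine, the set $\Sigma_\sigma$ eventually lies in $B(X_\sigma,\rho(u)-A)$. So Proposition~\ref{conv}(2) and \eqref{grad} show that, with probability tending to one,
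\[
\nu(S_t)\leq ls_d\rho(t)+|\omega|(\R^d)+1-IA/v.
\]
In the ballistic case, the estimate on $\mathcal G_t^c$, the bound \eqref{sandwich} and the convergence in law of $\nu(\Sigma_n)-\kappa\log n$ did not use \eqref{L}. For fixed $s',b',\theta$, we get in the same way that, with probability tending to one,
\[
\nu(S_t)\leq\nu(\Sigma_n)+lg(\rho(u),b)+1-IA/v.
\]
Since $A$ is arbitrary, the normalized integrands in both computations tend to infinity. By Fatou's lemma, $\cP(t)/\mathcal N(t)\to\infty$.\qed

\section{Proof of Theorems~\ref{thm1} and \ref{thm2} for $d=1$}

On the line, the averaging argument needs no localization.

\begin{lemma}\label{oned}
Assume \eqref{L}. If $b_\pm\geq0$ and $v(b_++b_-)+(b_+-b_-)^2/2<2\lambda$, then
\[
\sup_{u\geq0}\hE\exp(-b_+D_u^+-b_-D_u^-)<\infty.
\]
\end{lemma}

\begin{proof}
On $\{\tau>u\}$ we have $D_u^\pm\geq-v\tau$, and \eqref{mom} applies. On $\{\tau\leq u\}$, let $D^{\pm,i}$ be the variables analogous to $D^\pm_{u-\tau}$ for the sausage $S^i_{u-\tau}$. Then $D_u^\pm\geq\pm V_i-v\tau+D^{\pm,i}$ for every $i$. Averaging over $i$ gives
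\[
-b_+D_u^+-b_-D_u^-\leq v(b_++b_-)\tau+|b_+-b_-|\max_i|V_i|-\frac1N\sum_i(b_+D^{+,i}+b_-D^{-,i}).
\]
Take $N>2\max(b_+,b_-)/\gamma$. By Proposition~\ref{front}(3) and the Cauchy--Schwarz inequality, the exponential of the last term has bounded conditional mean given $(\tau,V_1,\dots,V_N)$. We conclude by \eqref{mom}.
\end{proof}

\subsection{Low and critical intensity}

Let $l\leq l_{cr}$, so that $I=2lv\leq\lambda$. We have
\[
\cP(t)=\int_0^t\lambda e^{-\lambda s-2l\rho(t-s)}\Theta_t(s)\dd s+O(e^{-\lambda t}),\qquad\Theta_t(s)=E^*\big[e^{2l\rho(t-s)-\nu(S_t)}\mid\sigma=s\big].
\]
Assume \eqref{L}, and put $u=t-s$. The variable inside $\Theta_t(s)$ is at most $C\exp[-l(D_u^++D_u^-)]$, which is bounded in $L^{3/2}$ by Lemma~\ref{oned}.

Suppose that $u/t$ stays bounded away from $0$. We have $\diam\Sigma_t=o(t)$ in probability. So with probability tending to one, $S_t$ equals $X_s+\hS_u$ and contains any given bounded set. By Proposition~\ref{conv},
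\[
\Theta_t(s)\to\Theta:=e^{-\omega(\R)}Ee^{-l(D^++D^-)}\in(0,\infty).
\]
Therefore
\[
\cP(t)\sim\lambda\Theta\,e^{-It}\int_0^te^{-(\lambda-I)s}\Big(1+\frac{v(t-s)}{2b_1}\Big)^\zeta\dd s,
\]
and the integrand describes the limiting law of $\sigma$. The integral is asymptotic to $Ct^\zeta$ if $l<l_{cr}$, and to $Ct^{\zeta+1}$ if $l=l_{cr}$. This proves Theorem~\ref{thm1} under \eqref{L} in these cases, together with parts 1 and 4 of Theorem~\ref{thm2}.

Suppose that \eqref{L} fails. By Lemma~\ref{dec}(2),
\[
|S_t|-2\rho(u)\leq\sum_\pm\max\big(D_u^\pm,\ \diam\Sigma_t-\rho(u)\big).
\]
When $u/t$ is bounded away from $0$, the right-hand side tends to $-\infty$ in probability. Thus $\Theta_t(s)\to\infty$, and Fatou's lemma gives $\cP(t)/\mathcal N(t)\to\infty$.

\subsection{High intensity}

Let $l>l_{cr}$, so that $I=\lambda=2vl_{cr}$. Assume first that \eqref{L} holds and that $\nu=\nu_0$. Since $\cR(t)$ is an interval containing $0$,
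\begin{equation}\label{ident}
e^{-l|S_t|}=l^2e^{-2la}\int_0^\infty\!\int_0^Le^{-lL}\,\one_{\{y+\cR(t)\subset(0,L)\}}\dd y\dd L.
\end{equation}
Hence
\begin{equation}\label{PL}
\cP(t)=l^2e^{-2la-\lambda t}\int_0^\infty e^{-lL}\mathcal B(t,L)\dd L,\qquad\mathcal B(t,L)=e^{\lambda t}\int_0^LP^*\big(y+\cR(t)\subset(0,L)\big)\dd y.
\end{equation}

We decompose according to $u=t-\sigma$ and $x=y+X_\sigma$. Consider a spine started at $y$ and run for time $t-u$. Let $Q(y,x;u)$ be the density of its endpoint, on the event that neither the spine nor, up to time $t$, the trees attached to it leave $(0,L)$. Put $\bar Q(x;u)=\int_0^LQ(y,x;u)\dd y$ and
\[
z_+=L-x+a-\rho(u),\qquad z_-=x+a-\rho(u).
\]
Then
\begin{equation}\label{BL}
\mathcal B(t,L)=\lambda\int_0^t\!\int_0^Le^{\lambda u}\bar Q(x;u)\,\hP(D_u^+<z_+,D_u^-<z_-)\dd x\dd u+\int_0^L\bar Q(x;0)\dd x.
\end{equation}
We use $(z_+,z_-)$ as the variables of integration. We have $\mathrm dz_+\mathrm dz_-=2\rho'(u)\dd x\dd u$, and
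\[
e^{\lambda u}=e^{l_{cr}(L+2a-z_+-z_-)}\Big(1+\frac{vu}{2b_1}\Big)^\zeta,\qquad vu\leq2\rho(u)=L+2a-z_+-z_-.
\]

Ignoring the trees gives $\bar Q(x;u)\leq Ce^{-\pi^2(t-u)/(2L^2)}$. For small $\eps>0$, Markov's inequality and Lemma~\ref{oned}, with $b_\pm=l_{cr}-\eps\operatorname{sign}z_\pm$, give
\[
\hP(D_u^+<z_+,D_u^-<z_-)\leq C\exp\big[l_{cr}(z_++z_-)-\eps(|z_+|+|z_-|)\big].
\]
So for $L$ larger than some $L_0$, the first integrand in \eqref{BL} is at most
\begin{equation}\label{dom}
CL^\zeta\exp\Big[l_{cr}L-\frac{\pi^2t}{2L^2}\Big]\,e^{-\eps(|z_+|+|z_-|)/2}.
\end{equation}
The last term of \eqref{BL} is at most $CLe^{-\pi^2t/(2L^2)}$. In particular,
\begin{equation}\label{Bup}
\mathcal B(t,L)\leq CL^\zeta\exp\Big[l_{cr}L-\frac{\pi^2t}{2L^2}\Big]\quad\text{for }L\geq L_0,
\end{equation}
and $\mathcal B(t,L)\leq\mathcal B(t,L_0)\leq Ce^{-ct}$ for $L\leq L_0$.

Now let $t\to\infty$ with $L/L_t\to1$, and fix $z_\pm$. Then $u\sim L/(2v)$ and $x\sim L/2$. Given the path of the spine, the groups of trees that leave $(0,L)$ form a Poisson process. By Lemma~\ref{dec}(1), the mean number of groups that leave only after time $t$ is at most $Ce^{-\lambda u}$. Hence $Q(y,x;u)=(1+o(1))Q^L_{t-u}(y,x)$, and Lemma~\ref{conf} gives
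\[
\bar Q(x;u)\sim\frac4\pi\exp\Big[-\frac{\pi^2t}{2L^2}-2\ell(l-l_{cr})\Big].
\]
By \eqref{dom}, Proposition~\ref{conv} and dominated convergence,
\begin{equation}\label{Bas}
\mathcal B(t,L)\sim CL^\zeta\exp\Big[l_{cr}L-\frac{\pi^2t}{2L^2}\Big]\iint_{\R^2}e^{-l_{cr}(z_++z_-)}P(D^+<z_+,D^-<z_-)\dd z_+\dd z_-,
\end{equation}
where the integral is finite and positive.

The function $(l-l_{cr})L+\pi^2t/(2L^2)$ attains its minimum at $L_t$. Its value there is $\frac32(l-l_{cr})L_t$, and its second derivative is $3(l-l_{cr})/L_t$. Laplace's method in \eqref{PL}, justified by \eqref{Bup} and \eqref{Bas}, yields
\[
\cP(t)\sim CL_t^{\zeta+1/2}\exp\big[-\lambda t-\tfrac32(l-l_{cr})L_t\big],
\]
which is a constant multiple of $\mathcal N(t)$.

After normalization, \eqref{ident} defines a joint law for $(Z,L,y)$ whose first marginal is the conditioned law of $Z$. Under this law, the distances from $y+\cR(t)$ to $0$ and to $L$ are independent exponential variables of rate $l$. The computation above shows that $L/L_t\to1$ and that $z_\pm$ are tight. This proves part 5 of Theorem~\ref{thm2} for $\nu=\nu_0$.

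By Lemma~\ref{conf}, it also shows that $y/L$ has the limiting density $\frac\pi2\sin(\pi\,\cdot)$ on $(0,1)$. So $S_t$ contains any given bounded set with conditional probability tending to one. For a general $\nu$, the extra factor $e^{-\omega(S_t)}$ is therefore bounded and converges in probability to $e^{-\omega(\R)}$, and both conclusions carry over.

Finally, suppose that \eqref{L} fails. Since $\omega$ is finite, we may take $\nu=\nu_0$. The asymptotics of $\bar Q$ remain valid, while $\hP(D_u^+<z_+,D_u^-<z_-)\to1$ for all $z_\pm$. The integral in \eqref{Bas} is then infinite. Fatou's lemma, applied in \eqref{BL} and then in \eqref{PL}, gives $\cP(t)/\mathcal N(t)\to\infty$. This completes the proof of Theorems~\ref{thm1} and \ref{thm2}.\qed

\end{document}
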